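\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Ad}{\mathcal A_d(\C)}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\epsilon}
\newcommand{\vh}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

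\title[Lipschitz reparameterization of roots]{Lipschitz reparameterization of the roots of polynomials in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The roots of a monic complex polynomial of degree $d$ with smooth coefficients are in general only of Sobolev class $W^{1,q}$ for $q<d/(d-1)$, whereas the roots of a hyperbolic polynomial are Lipschitz. We prove that a change of parameters removes this difference, in any number of parameters. If the coefficients are of class $C^{d,\gamma}$ on a cube, for some $\gamma>0$, then the unordered roots become Lipschitz after composition with a $(1+\ep)$-Lipschitz homeomorphism of the cube. The homeomorphism and the reparameterized roots depend continuously on the coefficients in $W^{1,q}$, for every finite $q$. The smoothness threshold $d$ cannot be lowered, and the homeomorphism cannot be taken $C^1$. It follows that the area of the zero set, counted with multiplicity, is finite and continuous in the coefficients. The reparameterization theorem holds for every H\"older semialgebraic function of a smooth map.
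\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q=[0,1]^m$ and let
\[
  P_a(Z)=Z^d+\sum_{j=1}^d a_jZ^{d-j}
\]
be a polynomial of degree $d\ge2$ with a smooth coefficient vector $a:Q\to\C^d$. Its roots form a continuous map $\Lambda_a:Q\to\Ad$ into the metric space of unordered $d$-tuples of complex numbers. One would like to know how much of the regularity of $a$ survives in $\Lambda_a$, and whether that regularity is stable under perturbation of $a$.

If $P_a$ is hyperbolic, i.e., all its roots are real, then the roots are locally Lipschitz as soon as $a\in C^{d-1,1}$. This is Bronshtein's theorem \cite{Br}. Parusi\'nski and Rainer \cite{PRhyp} showed that they depend continuously on $a\in C^d$ in $W^{1,q}_{\rm loc}$, for every finite $q$. For complex polynomials, the example $Z^d=x_1$ restricts the exponent to $q<d/(d-1)$. In this range, Parusi\'nski and Rainer proved that $\Lambda_a\in W^{1,q}$ for $a\in C^{d-1,1}$ \cite{PR16,PR18}, after Ghisi and Gobbino \cite{GG} had settled the case of radicals. They also proved that the solution map $a\mapsto\Lambda_a$ is continuous on $C^d$ \cite{PRcont}. For $m=1$ they recently removed the restriction on $q$ by passing to an arc length parameter \cite{PRrep}. In that parameter the roots are Lipschitz, and the solution map is continuous for every finite $q$.

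For $m\ge2$ there is no arc length. Reparameterizing each line separately gives no control of the transversal derivatives. Resolution of singularities simplifies the roots if the coefficients are analytic or quasianalytic \cite{KP,Ra}, but for $C^\infty$ coefficients multiple roots can occur on an arbitrary closed set.

In this paper we show that, in every dimension, a single homeomorphism of the parameter space nevertheless makes the roots Lipschitz, and that it can be chosen continuously in $a$. Up to this homeomorphism, complex polynomials behave like hyperbolic ones.

\subsection{The main results}

We fix an Almgren embedding $\Delta:\Ad\to\R^N$ (see Section~\ref{ssec:Ad}). Convergence of $\Ad$-valued maps in $W^{1,q}$ or in a H\"older space means convergence of their composites with $\Delta$. An \emph{$\ep$-reparameterization} is a homeomorphism $\vh:Q\to Q$ with
\[
  \Lip(\vh)\le1+\ep\quad\text{and}\quad \sup_{x\in Q}|\vh(x)-x|\le\ep .
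\]

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $d\ge2$ be integers, $\gamma\in(0,1]$, and $\ep>0$. One can assign to each $a\in C^{d,\gamma}(Q,\C^d)$ an $\ep$-reparameterization $\vh_a$ such that the following holds.
\begin{enumerate}
\item The map $\Lambda_a\circ\vh_a:Q\to\Ad$ is Lipschitz, and
\[
  \Lip(\Lambda_a\circ\vh_a)\le C(d,m,\gamma,\ep)\,\max\Big\{1,\max_{1\le j\le d}\|a_j\|_{C^{d,\gamma}(Q)}^{1/j}\Big\}.
\]
\item If $a_n\to a$ in $C^{d,\gamma}(Q,\C^d)$, then
\[
  \vh_{a_n}\to\vh_a\quad\text{and}\quad\Lambda_{a_n}\circ\vh_{a_n}\to\Lambda_a\circ\vh_a
\]
uniformly and in $W^{1,q}$, for all $1\le q<\infty$.
\end{enumerate}
\end{theorem}

Through the characteristic polynomial, the theorem applies to the eigenvalues of an arbitrary $C^{d,\gamma}$ family of complex $d\times d$ matrices. Monodromy may prevent the existence of continuous single valued roots. Those that exist inherit the Lipschitz property.

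\begin{corollary}\label{cor:roots}
In the setting of Theorem~\ref{thm:main}, let $\lambda:Q\to\C$ be any continuous root of $P_a$. Then $\lambda\circ\vh_a$ is Lipschitz.
\end{corollary}

For $m=1$, the length of the roots is continuous in $a$ \cite[Corollary 1.5]{PRcont}. For $m\ge2$, the area of the graph of a root involves terms that are quadratic in the derivatives, so it is not controlled by $W^{1,q}$ estimates with $q<2$. Theorem~\ref{thm:main} does control it. Let
\[
  Z_a:=\{(x,z)\in Q\times\C:P_{a(x)}(z)=0\},
\]
and let $\mult_a(x,z)$ be the multiplicity of $z$ as a root of $P_{a(x)}$.

\begin{corollary}\label{cor:area}
Let $\gamma\in(0,1]$. For every continuous function $\psi:Q\times\C\to\R$, the map
\[
  C^{d,\gamma}(Q,\C^d)\to\R,\qquad a\mapsto\int_{Z_a}\psi\,\mult_a\,d\cH^m,
\]
is well-defined, bounded on bounded sets, and continuous. In particular, the area of $Z_a$, counted with multiplicity, is finite and continuous in $a$.
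\end{corollary}

For coefficients of lower smoothness we recover, with an arbitrarily small loss, the H\"older exponent known for hyperbolic polynomials \cite{Wa}.

\begin{theorem}\label{thm:hoelder}
Let $k\in\N$ and $\gamma\in(0,1]$ satisfy $s:=k+\gamma\le d$. Let $0<\mu<s/d$ and $\ep>0$. One can assign to each $a\in C^{k,\gamma}(Q,\C^d)$ an $\ep$-reparameterization $\vh_a$ such that $a\mapsto(\vh_a,\Lambda_a\circ\vh_a)$ is a continuous map into $C^{0,\mu}$ which is bounded on bounded sets.
\end{theorem}

\begin{remark}
For $s<d$, no homeomorphism gives an exponent $\mu>s/d$ in general (Example~\ref{ex:s}), so the threshold $d$ in Theorem~\ref{thm:main} is sharp. Even for $C^\infty$ coefficients, $\vh_a$ cannot be chosen of class $C^1$ (Example~\ref{ex:C1}). We do not settle the borderline case. For $C^{d-1,1}$ or $C^d$ coefficients and $m\ge2$, we obtain every H\"older exponent $\mu<1$, and we do not know whether $\mu=1$ is possible. For $m=1$ it is, by \cite{PRrep}.
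\end{remark}

\subsection{A semialgebraic version}

The proofs use only that the roots are a semialgebraic and $1/d$-H\"older function of the coefficients. Theorems~\ref{thm:main} and~\ref{thm:hoelder} are special cases of the following result.

\begin{theorem}\label{thm:sa}
Let $K\subseteq\R^n$ be compact and semialgebraic, and let $f:K\to\R^N$ be semialgebraic and $\alpha$-H\"older, where $0<\alpha\le1$. Let $k\in\N$, $\gamma\in(0,1]$, $s:=k+\gamma$, and $R,\ep>0$. Endow
\[
  X:=\{g\in C^{k,\gamma}(Q,\R^n):g(Q)\subseteq K,\ \|g\|_{C^{k,\gamma}(Q)}\le R\}
\]
with the uniform metric.
\begin{enumerate}
\item If $\alpha s>1$, there are $\ep$-reparameterizations $\vh_g$, $g\in X$, such that the maps $f\circ g\circ\vh_g$ are uniformly Lipschitz, and $g\mapsto(\vh_g,f\circ g\circ\vh_g)$ is continuous from $X$ into $C^0$ and into $W^{1,q}$, for all $1\le q<\infty$.
\item If $0<\mu<\alpha s\le1$, there are $\ep$-reparameterizations $\vh_g$, $g\in X$, such that $g\mapsto(\vh_g,f\circ g\circ\vh_g)$ is bounded and continuous from $X$ into $C^{0,\mu}$.
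\end{enumerate}
\end{theorem}

If $g$ is itself semialgebraic, then $f\circ g$ becomes $C^1$, and even $C^\ell$ for any given $\ell$, after composition with a triangulating homeomorphism of the same class. This is due to Ohmoto and Shiota \cite{OS} and to Paw{\l}ucki \cite{Paw}. For smooth $g$ the singularities accumulate and no triangulation adapted to them need exist. Example~\ref{ex:C1} shows that the conclusion of \cite{OS,Paw} then fails.

\subsection{Outline of the proof of Theorem~\ref{thm:sa}}

Let $F=f\circ g$ and $\alpha s>1$. Following Yomdin \cite{YC}, we replace $g$ by its Taylor polynomials. On a ball of radius $r$, this approximates $F$ to within $Cr^{\alpha s}$ by a semialgebraic map of bounded complexity. Along a lacunary sequence of scales $r_j$, we obtain a series $F=F_0+\sum_jG_j$. The term $G_j$ is small compared to $r_j$, but it has a large Lipschitz constant $T_j$.

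\subsubsection*{One step}
For each $j$ we construct a function $u_j$ with small gradient such that
\[
  \nabla^2u_j\ge\theta_j^{-1}T_j^{-2}\,\nabla G_j\otimes\nabla G_j-C\theta_j\,\mathrm I,
\]
where $\theta_j$ is a small positive power of $r_j$. These inequalities can be added, which is what allows us to treat all scales at once. The map $H=\id+\sum_{j\ge j_0}\nabla u_j$ is the gradient of a strongly convex function. Its inverse $\vh$ is a proximal map in the sense of Moreau \cite{Mo}. It is Lipschitz, and composition with it lowers the Lipschitz constant of every $G_j$, $j\ge j_0$, by a factor of order $\theta_j^{1/2}$.

\subsubsection*{Iteration}
We then show that $F\circ\vh$ is approximated by semialgebraic maps to the same order as $F$. So the step can be repeated. Each repetition increases the complexity of the approximating maps, but the exponent gained in a step does not depend on the complexity. Hence finitely many steps make the Lipschitz constants of the terms summable.

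\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the background. The functions with large Hessian are constructed in Section~\ref{sec:convex}. In Section~\ref{sec:families} we introduce the class of maps on which the iteration runs, and in Section~\ref{sec:step} we carry out one step. The theorems are proved in Section~\ref{sec:proofs}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:opt} contains the two examples.

\subsection*{Notation}
We write $\N=\{0,1,2,\dots\}$. Euclidean norms and the induced operator norms are denoted by $|\cdot|$, and $B(x,r)$ is the open ball. We write $\nabla^iu$ for the $i$-th derivative of $u$, $\p_e$ for the derivative along a vector $e$, and $\cH^m$ for the Hausdorff measure. The \emph{multiplicity} of a cover is the largest number of its members with a common point. Constants $C$ may change from line to line.

\section{Function spaces and semialgebraic sets}\label{sec:prelim}

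\subsection{Function spaces}
For $k\in\N$ and $\gamma\in(0,1]$, $C^{k,\gamma}(Q)$ is the Banach space of $C^k$ functions whose derivatives of order $k$ are $\gamma$-H\"older. Its closed balls are compact in $C^k(Q)$, so that the $C^0$ and $C^k$ topologies agree on them. Sobolev spaces are taken on the interior of $Q$.

\subsection{Unordered tuples}\label{ssec:Ad}
The space $\Ad=\C^d/\mathrm S_d$ carries the metric
\[
  \dd([z],[w])=\min_{\pi\in\mathrm S_d}\Big(\frac1d\sum_{i=1}^d|z_i-w_{\pi(i)}|^2\Big)^{1/2}.
\]
An \emph{Almgren embedding} $\Delta:\Ad\to\R^N$ is obtained from a suitable finite set of real linear forms $\eta$ on $\C$. Up to a constant factor, $\Delta([z])$ lists, for each $\eta$, the numbers $\eta(z_1),\dots,\eta(z_d)$ in increasing order. It is bi-Lipschitz onto its image; see \cite{Al} and \cite[Theorem 2.1]{DS11}. Clearly, $\Delta([tz])=t\Delta([z])$ for $t>0$.

Let $\Lambda:\C^d\to\Ad$ send a coefficient vector to its roots, so that $\Lambda_a=\Lambda\circ a$. The map $\Lambda$ is $1/d$-H\"older on bounded sets \cite[Lemma 6.4]{PRcont}, and $\Delta\circ\Lambda$ is semialgebraic.

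\subsection{Semialgebraic sets}
A subset of $\R^n$ has \emph{complexity at most $D$} if it is a union of at most $D$ sets, each given by at most $D$ conditions $P=0$ or $P>0$, where $P$ is a real polynomial of degree at most $D$. The complexity of a map is that of its graph. Semialgebraic maps are not assumed to be continuous.

We use the following standard facts; see \cite{BCR,vdD}. Let $\ell\ge1$.
\begin{enumerate}
\item[(S1)] A set defined from semialgebraic sets by a first order formula is semialgebraic.
\item[(S2)] A semialgebraic family of nonempty sets has a semialgebraic selection.
\item[(S3)] If $S\subseteq\R^n$ is semialgebraic and nonempty, then $\dim(\overline S\setminus S)<\dim S$ and $\dim\p S<n$. A semialgebraic set of dimension less than $n$ lies in the zero set of a nonzero polynomial.
\item[(S4)] A semialgebraic function on $\R^n$ is $C^\ell$ on a dense open semialgebraic set. If $n=1$, it is piecewise monotone.
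\item[(S5)] A semialgebraic set in $\R^m$ of dimension $n\ge1$ is a finite union of a set of smaller dimension and of sets which, after a permutation of the coordinates, are graphs of semialgebraic $C^\ell$ maps $\xi:U\to\R^{m-n}$, with $U\subseteq\R^n$ open and $|\nabla\xi|\le C_0=C_0(m)$.
\end{enumerate}
For (S5), sort the smooth points according to a coordinate $n$-plane onto which the tangent plane projects with the largest Jacobian, and apply $C^\ell$ cell decomposition.

The sets of complexity at most $D$ form finitely many semialgebraic families, so these facts are uniform. The number and the complexity of the objects they produce are bounded in terms of the dimensions, $\ell$, the length of the formula, and the complexity of the data. These bounds do not depend on the real constants that occur in the data or in the formula.

\section{Semiconvex functions adapted to a semialgebraic function}\label{sec:convex}

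The aim of this section is the following proposition. It is essential that the exponent $4m+2$ depends neither on the complexity nor on $\ell$.

\begin{proposition}\label{prop:key}
Let $\ell\ge2$ and $h,T>0$. Let $G:\R^m\to\R$ be semialgebraic of complexity at most $D$, with $|G|\le h$ and $\Lip(G)\le T$. Set $\rho:=h/T$. For every $\theta\in(0,1]$ there is a semialgebraic $C^\ell$ function $u:\R^m\to\R$ of complexity at most $D'$ such that
\begin{equation}\label{eq:key1}
  |\nabla^iu|\le C\,\theta^{-4m-2}\rho^{2-i},\qquad0\le i\le\ell,
\end{equation}
and, at every point where $G$ is differentiable,
\begin{equation}\label{eq:key2}
  \p_e^2u\ge T^{-2}|\p_eG|^2-C\theta^2|e|^2,\qquad e\in\R^m.
\end{equation}
The constants $C$ and $D'$ depend only on $m$, $\ell$, and $D$.
\end{proposition}

In this section, constants and ``bounded'' complexities or degrees depend only on $m$, $\ell$, and the complexity of the data. We fix a piecewise polynomial $C^\ell$ function $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$.

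\subsection{Thin sets}

The next two lemmas are elementary forms of known estimates; compare \cite{KPaw,YC} for the first and \cite{KPV} for the second.

Let $1\le n\le m$ and $w>0$. We call $W\subseteq\R^n$ \emph{$w$-thin} if there is a nonzero polynomial of bounded degree that has a real zero at distance at most $w$ from each point of $W$. A union of boundedly many $w$-thin sets is $w$-thin. A semialgebraic set $W$ of bounded complexity that contains no ball of radius $w$ is $w$-thin. Indeed, each of its points is within distance $w$ of $\p W$, and (S3) applies.

\begin{lemma}\label{lem:deriv}
Let $b:\R^n\to[-1,1]$ be semialgebraic of bounded complexity, and let $w>0$. There is a $w$-thin set $W$ such that, for each $y\notin W$, the function $b$ is $C^\ell$ near $y$ and
\[
  |\nabla^ib(y)|\le Cw^{-i},\qquad1\le i\le\ell.
\]
\end{lemma}

\begin{proof}
By (S4), $b$ is $C^\ell$ on an open set $\Omega$ with $w$-thin complement. For a unit vector $e$, the set
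\[
  \{y\in\Omega:|\p_e^ib(y)|>(2i/w)^i\}
\]
contains no ball of radius $w$. Otherwise, by the mean value theorem, an $i$-th finite difference of $b$ with step $(w/i)e$ would exceed $2^i$ in absolute value. So this set is $w$-thin. Finally, every partial derivative of order $i$ is a linear combination of the operators $\p_e^i$, with $e$ in a fixed finite set.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $W\subseteq\R^n$ be $w$-thin. There are a semialgebraic $C^\ell$ function $\psi:\R^n\to[0,1]$ of bounded complexity and a constant $C_1\ge1$ such that:
\begin{enumerate}
\item $W\cap\supp\psi=\emptyset$;
\item $|\nabla^i\psi|\le Cw^{-i}$ for $1\le i\le\ell$;
\item every ball of radius $C_1w$ contains a point at which $\psi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $w=1$. Let $P$ be the polynomial in the definition of thinness. If $P$ is constant, then $W$ is empty and we take $\psi=1$. Otherwise, $\Sigma:=\sum_{\nu\ne0}(\p^\nu P)^2$ is positive everywhere. By Taylor's formula, $P^2\le C_2\Sigma$ on $W$, for some constant $C_2$. Set
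\[
  \psi:=1-\phi\Big(\frac{P^2}{2C_2\Sigma}\Big).
\]
Then (1) holds. On the set $\{P^2\le4C_2\Sigma\}$, the polynomial $P$ and all its derivatives are bounded by $C\Sigma^{1/2}$. Hence all derivatives of $P^2$ and of $\Sigma$ are bounded there by $C\Sigma$. Outside this set $\psi=1$, and (2) follows.

For (3), let $y$ be a maximum point of $|P|$ on a closed ball of radius $L\ge1$. By the equivalence of norms on polynomials of bounded degree, $|\p^\nu P(y)|\le CL^{-|\nu|}|P(y)|$. Thus $\Sigma(y)\le CL^{-2}P(y)^2$, and $\psi(y)=1$ if $L$ is a large enough constant.
\end{proof}

\subsection{The induction argument}

Away from a thin set, $\nabla G$ is small. In a tube around that set, it is almost normal to the set, except near a set of smaller dimension. This suggests an induction on the dimension with tubes of increasing radii, a scheme familiar from Lipschitz stratifications \cite{Pa}.

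\begin{lemma}\label{lem:induction}
Let $G$ be as in Proposition~\ref{prop:key}, with $h=T=1$. Let $0\le n\le m$, $\theta\in(0,1]$, and $R\ge1$. Let $S\subseteq\R^m$ be semialgebraic of bounded complexity, with $\dim S\le n$. There is a semialgebraic $C^\ell$ function $u:\R^m\to\R$ of bounded complexity such that:
\begin{enumerate}
\item $|\nabla^iu|\le CR^2\theta^{-4n-2}$ for $0\le i\le\ell$;
\item $\p_e^2u\ge-C\theta^2|e|^2$ on $\R^m$, for all $e$;
\item \eqref{eq:key2} holds at every point $x$ with $\dist(x,S)<R$ at which $G$ is differentiable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_1$ and $u_2$ satisfy the conclusion for $S_1$ and $S_2$, then $u_1+u_2$ satisfies it for $S_1\cup S_2$. Set
\[
  R_1:=(1+C_0)R,\qquad w:=R\theta^{-2},
\]
with $C_0\ge1$ from (S5). If $n<m$, define on $\R^{m-n}$
\[
  \chi(z):=R_1\sqrt{R_1^2+|z|^2}\;\phi\big(\theta^2|z|/R_1\big).
\]
The function $\sqrt{1+|z|^2}$ is convex, its Hessian is at least $\frac13\mathrm I$ on the closed unit ball, and its $i$-th derivative is $O((1+|z|)^{1-i})$. Therefore
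\begin{equation}\label{eq:chi}
\begin{gathered}
  |\chi|\le CRw,\qquad|\nabla^i\chi|\le CR\quad(1\le i\le\ell),\\
  \nabla^2\chi\ge-C\theta^2\,\mathrm I\ \text{ everywhere},\qquad\nabla^2\chi\ge\tfrac13\mathrm I\ \text{ for }|z|\le R_1.
\end{gathered}
\end{equation}
If $n=m$, the variable $z$ is absent in what follows, and $\chi:=0$. We argue by induction on $n$.

\subsubsection*{Base case}
If $n=0$, we may assume that $S=\{x_0\}$. Then $u(x):=3\chi(x-x_0)$ has the required properties.

\subsubsection*{Induction step}
Let $n\ge1$. By (S5) and the induction hypothesis, we may assume that
\[
  S=\{(y,\xi(y)):y\in U\},
\]
where $U\subseteq\R^n$ is open, $\xi$ is $C^\ell$, and $|\nabla\xi|\le C_0$.

We first estimate the derivatives of $G$ in the directions parallel to $S$. For $y\in U$, let $t(y)$ be the supremum of
\begin{equation}\label{eq:tang}
  \big|\nabla_yG(y,\xi(y)+z)+\nabla_zG(y,\xi(y)+z)\,\nabla\xi(y)\big|
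\end{equation}
over all $|z|\le R_1$ such that $G$ is differentiable at $(y,\xi(y)+z)$. If there is no such $z$, put $t(y):=0$. On $U_1:=\{y\in U:t(y)>0\}$, use (S2) to select $z=z(y)$ for which \eqref{eq:tang} is at least $t(y)/2$, and set
\[
  b(y):=G(y,\xi(y)+z(y)).
\]
Extend $b$, $z(\cdot)/R_1$, and $\nabla\xi/C_0$ by zero to $\R^n$, and apply Lemma~\ref{lem:deriv} to their components. We obtain a $w$-thin set $W$, which we enlarge by $\p U\cup\p U_1$. A point $y\in U_1\setminus W$ is interior to $U_1$, and the chain rule gives
\[
  t(y)\le2\big(|\nabla b(y)|+|\nabla z(y)|\big)\le CR/w.
\]
Consequently,
\begin{equation}\label{eq:good}
  t\le C\theta^2\quad\text{and}\quad|\nabla^i\xi|\le Cw^{1-i}\quad(1\le i\le\ell)\qquad\text{on }U\setminus W.
\end{equation}

Let $\psi$ be the function of Lemma~\ref{lem:cutoff} for $W$. Define
\[
  u_0(y,z):=6\,\psi(y)\,\chi(z-\xi(y))\quad\text{if }y\in U,
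\]
and $u_0(y,z):=0$ otherwise. This function is $C^\ell$, because $\supp\psi$ does not meet $\p U$. Since $w\ge1$, \eqref{eq:chi} and \eqref{eq:good} give $|\nabla^iu_0|\le CRw=CR^2\theta^{-2}$ for $0\le i\le\ell$.

Write $e=(e_1,e_2)\in\R^n\times\R^{m-n}$ and $e':=e_2-\nabla\xi(y)e_1$. For $y\in U$,
\[
  \tfrac16\,\p_e^2u_0=\psi\,\p_{e'}^2\chi-\psi\,\langle\nabla\chi,\p_{e_1}^2\xi\rangle+2\,\p_{e_1}\psi\;\p_{e'}\chi+\chi\,\p_{e_1}^2\psi,
\]
where $\chi$ and its derivatives are evaluated at $z-\xi(y)$. Each of the last three terms is at most $C(R/w)|e|^2=C\theta^2|e|^2$ in absolute value. So $u_0$ satisfies (1) and (2). Suppose now that
\begin{equation}\label{eq:tube}
  y\in U,\qquad\psi(y)=1,\qquad|z-\xi(y)|\le R_1,
\end{equation}
and that $G$ is differentiable at $(y,z)$. Then $y\notin W$, and
\[
  \p_e^2u_0\ge2|e'|^2-C\theta^2|e|^2,\qquad|\p_eG|\le|e'|+t(y)|e_1|.
\]
By \eqref{eq:good}, $u_0$ satisfies \eqref{eq:key2} at $(y,z)$.

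It remains to treat the points near $S$ at which \eqref{eq:tube} fails. Set
\[
  S':=(\overline S\setminus S)\cup\{(y,\xi(y)):y\in U\cap\p\{\psi=1\}\},\qquad R':=R+(1+C_0)C_1w.
\]
Then $\dim S'<n$, by (S3). We claim that \eqref{eq:tube} holds for each $x=(y,z)$ with $\dist(x,S)<R$ and $\dist(x,S')\ge R'$.

Choose $x_0=(y_0,\xi(y_0))\in S$ with $|x-x_0|<R$, and let $B:=B(y_0,C_1w)$. Suppose that $B$ meets the closed set $\p U\cup\p\{\psi=1\}$. Follow the segment from $y_0$ to a nearest point of that set. Since $\xi$ is $C_0$-Lipschitz along the segment, we reach a point of $S'$ within distance $(1+C_0)C_1w$ of $x_0$. This contradicts $\dist(x,S')\ge R'$. Hence $B\subseteq U$, and $\psi=1$ on $B$, by Lemma~\ref{lem:cutoff}(3) and connectedness. Since $|y-y_0|<R\le C_1w$, we have $y\in B$ and $|z-\xi(y)|\le(1+C_0)R$. The claim is proved.

Let $u_1$ be the function given by the induction hypothesis for $S'$ and $R'$. As $R'\le CR\theta^{-2}$, its derivatives are bounded by
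\[
  C(R')^2\theta^{-4(n-1)-2}\le CR^2\theta^{-4n-2}.
\]
Thus $u:=u_0+u_1$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Apply Lemma~\ref{lem:induction} to $x\mapsto G(\rho x)/h$, with $S=\R^m$ and $R=1$. If $\tilde u$ is the resulting function, then $u(x):=\rho^2\tilde u(x/\rho)$ satisfies \eqref{eq:key1} and \eqref{eq:key2}. \qed

\section{Families with semialgebraic models}\label{sec:families}

Let $X$ be a compact metric space. A \emph{family} is a continuous map $F:X\times Q\to\R^N$, and we write $F_\tau:=F(\tau,\cdot)$. Fix $p>1$ and set
\[
  r_j:=2^{-p^j},\qquad j\in\N,
\]
so that $r_{j+1}=r_j^p$. Since $r_{j+1}/r_j\le2^{1-p}$, we have, for each $t>0$,
\begin{equation}\label{eq:lac}
  \sum_{j\ge J}r_j^t\le C(p,t)\,r_J^t\quad\text{and}\quad\sum_{j\le J}r_j^{-t}\le C(p,t)\,r_J^{-t}.
\end{equation}
In this section and the next, constants and bounds on complexities may depend on the family and on the fixed exponents. They never depend on the scale, on $\tau$, or on the point of $Q$.

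\subsection{Order and type}

\begin{definition}\label{def:type}
Let $\sigma>0$ and $\beta\ge0$. A family $F$ has \emph{order $\sigma$} if there are $C$ and $D$ with the following property. For all $j\in\N$ and $z\in Q$, the space $X$ has a finite open cover of multiplicity at most $D$, and for each member $V$ of the cover there is a semialgebraic map $\Phi:\R^m\to\R^N$ of complexity at most $D$ such that
\begin{equation}\label{eq:order}
  |F_\tau-\Phi|\le Cr_j^\sigma\quad\text{on }Q\cap B(z,r_j),\quad\text{for all }\tau\in V.
\end{equation}
We call $\Phi$ a \emph{model}. The family has \emph{type $(\sigma,\beta)$} if, in addition,
\begin{equation}\label{eq:type}
  |F_\tau(x)-F_\tau(y)|\le C\big(r_j^{-\beta}|x-y|+r_j^\sigma\big)
\end{equation}
for all $j\in\N$, $\tau\in X$, and $x,y\in Q$.
\end{definition}

Type $(\sigma,\beta)$ implies type $(\sigma,\beta')$ for $\beta'\ge\beta$. The covers serve only to make the construction continuous in $\tau$. They will come from the following observation.

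\begin{lemma}\label{lem:cover}
Let $\tau\mapsto E_\tau$ be a continuous map from $X$ to a normed space. Suppose that its image lies in a finite union of linear subspaces of dimension at most $D$. For each $\delta>0$, $X$ has a finite open cover of multiplicity at most $D+1$ such that $\|E_\tau-E_{\tau'}\|\le\delta$ whenever $\tau$ and $\tau'$ lie in the same member.
\end{lemma}

\begin{proof}
The image is compact and has covering dimension at most $D$, by the sum theorem for closed sets \cite{En}. So it has arbitrarily fine finite open covers of multiplicity at most $D+1$. Take preimages.
\end{proof}

\subsection{Lipschitz approximations}

\begin{lemma}\label{lem:approx}
Let $F$ have type $(\sigma,\beta)$, where $\sigma+\beta\ge1$, and let $\ell\ge2$. For each $j\in\N$ there are a finite set $I_j$ and, for $i\in I_j$,
\begin{itemize}
\item a continuous function $\omega_i:X\to[0,1]$,
\item a semialgebraic $C^\ell$ function $\chi_i:\R^m\to[0,1]$ of bounded complexity, supported in $[-1,2]^m$,
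\item a semialgebraic map $\Phi_i:\R^m\to\R^N$ of bounded complexity,
\end{itemize}
such that the functions $\zeta_{i,\tau}:=\omega_i(\tau)\chi_i$ have the following properties, for all $\tau\in X$.
\begin{enumerate}
\item The sum $\sum_{i\in I_j}\zeta_{i,\tau}$ equals $1$ on $Q$ and is at most $1$ on $\R^m$. Moreover, $|\nabla^l\chi_i|\le Cr_j^{-l}$ for $l\le\ell$.
\item On each ball of radius $r_j$, all but at most $C$ of the $\zeta_{i,\tau}$, $i\in I_j$, vanish identically.
\item $\Lip(\Phi_i)\le Cr_j^{-\beta}$, and $|F_\tau-\Phi_i|\le Cr_j^\sigma$ on $Q\cap\supp\zeta_{i,\tau}$.
\end{enumerate}
The maps $F_{j,\tau}:=\sum_{i\in I_j}\zeta_{i,\tau}\Phi_i$, considered on $Q$, satisfy
\begin{equation}\label{eq:Fj}
  |F_\tau-F_{j,\tau}|\le Cr_j^\sigma\quad\text{and}\quad\Lip(F_{j,\tau})\le Cr_j^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Take a partition of unity on $\R^m$ by tensor products of $C^\ell$ splines, on a grid whose mesh is a small fixed multiple of $r_j$. Keep the functions $\chi$ whose support meets $Q$. Each of them is supported in a ball $B=B(z,r_j)$ with $z\in Q$. For this ball, take the cover of $X$ from Definition~\ref{def:type} and a partition of unity $(\omega_V)$ subordinate to it. Let $I_j$ be the set of all pairs $i=(\chi,V)$ with $V\neq\emptyset$, and set $\chi_i:=\chi$ and $\omega_i:=\omega_V$. Then (1) and (2) hold.

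Let $\Phi$ be the model for $V$, and let $C_*$ be a constant for which \eqref{eq:order} and \eqref{eq:type} hold. Define, componentwise,
\[
  \Phi_i(x):=\inf_{y\in Q\cap B}\big(\Phi(y)+C_*r_j^{-\beta}|x-y|\big).
\]
The components of $\Phi_i$ are $C_*r_j^{-\beta}$-Lipschitz, and they have bounded complexity by (S1). For $\tau\in V$ and $x\in Q\cap B$, \eqref{eq:order} and \eqref{eq:type} give, componentwise,
\[
  F_\tau(x)-2C_*r_j^\sigma\le\Phi_i(x)\le F_\tau(x)+C_*r_j^\sigma.
\]
This proves (3) and the first estimate in \eqref{eq:Fj}. Since $\sum_i\nabla\zeta_{i,\tau}=0$ on $Q$, we have almost everywhere in $Q$
\[
  \p_eF_{j,\tau}=\sum_i\zeta_{i,\tau}\,\p_e\Phi_i+\sum_i(\p_e\zeta_{i,\tau})(\Phi_i-F_\tau).
\]
The right-hand side is bounded by $C(r_j^{-\beta}+r_j^{\sigma-1})|e|\le Cr_j^{-\beta}|e|$.
\end{proof}

\subsection{Continuity in the Sobolev norms}

\begin{lemma}\label{lem:sobolev}
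Let $F$ be a family of order $\sigma>p$ with $\sup_\tau\Lip(F_\tau)<\infty$. Then $\tau\mapsto F_\tau$ is continuous into $W^{1,q}(Q,\R^N)$, for all $1\le q<\infty$.
\end{lemma}

\begin{proof}
The family has type $(\sigma,0)$. Let $F_{j,\tau}$ be as in Lemma~\ref{lem:approx}. It is a finite linear combination of fixed Lipschitz maps with coefficients continuous in $\tau$, so $\tau\mapsto F_{j,\tau}$ is continuous into $W^{1,1}$.

The difference $G_{j,\tau}:=F_{j,\tau}-F_{j-1,\tau}$ is bounded by $Cr_{j-1}^\sigma=Cr_j^{\sigma/p}$. On any segment in $Q$ of length at most $r_j$, its components are continuous and semialgebraic of bounded complexity. So they have boundedly many intervals of monotonicity, and their variation on the segment is at most $Cr_j^{\sigma/p}$. By Fubini's theorem,
\[
  \|\nabla G_{j,\tau}\|_{L^1(Q)}\le Cr_j^{\sigma/p-1}.
\]
These bounds are summable. Hence $F_{j,\tau}\to F_\tau$ in $W^{1,1}$, uniformly in $\tau$, which proves the lemma for $q=1$. The uniform Lipschitz bound gives it for all finite $q$.
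\end{proof}

\section{The reparameterization step}\label{sec:step}

We set $A:=4m+4$. If $F$ is a family and $\vh$ is a family of maps $Q\to Q$, then $F\circ\vh$ denotes the family $F_\tau\circ\vh_\tau$.

\begin{proposition}\label{prop:step}
Let $F$ be a family of type $(\sigma,\beta)$. Let $\kappa>0$ satisfy
\begin{equation}\label{eq:kappa}
  A\kappa\le\frac\sigma p+\beta-1,
\end{equation}
and let $\ep\in(0,1]$. There is a family $\vh$ of $\ep$-reparameterizations with the following properties.
\begin{enumerate}
\item If $\kappa<2\beta$, then $F\circ\vh$ satisfies \eqref{eq:type} with $\beta-\kappa/2$ in place of $\beta$. If $\kappa>2\beta$, then $\sup_\tau\Lip(F_\tau\circ\vh_\tau)<\infty$.
\item The family $F\circ\vh$ has order
\[
  \tilde\sigma:=\min\{\sigma,\ \sigma+(p-1)\beta-p(A-1)\kappa\},
\]
provided that this number is positive.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. Step 1 produces a semiconvex function at each scale, and Step 2 adds these functions to obtain $\vh$. Steps 3 and 4 prove (1) and (2).

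Fix an integer $\ell\ge1+2(\sigma+p\beta)$ and apply Lemma~\ref{lem:approx}. We omit the index $\tau$ where possible. For $j\ge1$, set $G_j:=F_j-F_{j-1}$ and
\[
  T_j:=r_j^{-\beta},\quad h_j:=r_j^{\sigma/p},\quad\rho_j:=h_j/T_j,\quad\theta_j:=r_j^\kappa,\quad\delta_j:=\theta_j^{1-A}\rho_j.
\]
Condition \eqref{eq:kappa} says that $\rho_j\le\theta_j^Ar_j$. Hence
\begin{equation}\label{eq:small}
  \rho_j\le\delta_j\le\theta_jr_j.
\end{equation}

\subsection*{Step 1. A semiconvex function for each scale}

For $\iota=(i,i')\in I_j\times I_{j-1}$, let $\zeta_\iota:=\zeta_i\zeta_{i'}$. By Lemma~\ref{lem:approx}(3), there is a constant $C_*$ such that
\[
  \Lip(\Phi_i-\Phi_{i'})\le C_*T_j\quad\text{and}\quad|\Phi_i-\Phi_{i'}|\le C_*h_j\ \text{ on }Q\cap\supp\zeta_\iota.
\]
Let $E_\iota:\R^m\to\R^N$ be obtained from $\Phi_i-\Phi_{i'}$ by truncating each component at $\pm C_*h_j$. It does not depend on $\tau$, and
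\[
  G_j=\sum_\iota\zeta_\iota E_\iota\quad\text{on }Q.
\]
We have $h_j/r_j\le T_j\theta_j$, by \eqref{eq:small}. So the product rule and Jensen's inequality give, almost everywhere in $Q$ and for all $e$,
\begin{equation}\label{eq:dG}
  |\p_eG_j|^2\le2\sum_\iota\zeta_\iota|\p_eE_\iota|^2+CT_j^2\theta_j^2|e|^2.
\end{equation}

Apply Proposition~\ref{prop:key} to each component of $E_\iota$, with $h=C_*h_j$, $T=C_*T_j$, and $\theta=\theta_j$. Add the resulting functions and multiply by $2C_*^2$. This gives a semialgebraic $C^\ell$ function $u_\iota$ of bounded complexity, independent of $\tau$, with
\[
  |\nabla^lu_\iota|\le C\theta_j^{2-A}\rho_j^{2-l}\quad(l\le\ell),\qquad\p_e^2u_\iota\ge2T_j^{-2}|\p_eE_\iota|^2-C\theta_j^2|e|^2\quad\text{a.e.}
\]
By continuity, $\p_e^2u_\iota\ge-C\theta_j^2|e|^2$ everywhere. Set
\[
  v_j:=\theta_j^{-1}\sum_\iota\zeta_\iota u_\iota.
\]
Since $\rho_j\le r_j$, Leibniz's rule gives $|\nabla^lv_j|\le C\delta_j\rho_j^{1-l}$. In $\nabla^2v_j$, the terms in which a derivative falls on $\zeta_\iota$ are bounded by $C\delta_j/r_j\le C\theta_j$.

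To make the final map preserve $Q$, we symmetrize. Let $\mathcal W$ be the group of isometries of $\R^m$ generated by the reflections in the facets of $Q$, and set
\[
  u_j:=\sum_{S\in\mathcal W}v_j\circ S.
\]
As $v_j$ is supported in $[-1,2]^m$, the sum has locally a bounded number of nonzero terms. In view of \eqref{eq:dG}, we obtain, for all $e$,
\begin{align}
  |\nabla^lu_j|&\le C\delta_j\rho_j^{1-l}&&\text{on }\R^m,\ l\le\ell,\label{eq:u1}\\
  \p_e^2u_j&\ge-C\theta_j|e|^2&&\text{on }\R^m,\label{eq:u2}\\
  \p_e^2u_j&\ge\theta_j^{-1}T_j^{-2}|\p_eG_j|^2-C\theta_j|e|^2&&\text{a.e.\ in }Q.\label{eq:u3}
\end{align}
By symmetry, $\p u_j/\p x_i=0$ on the hyperplanes $x_i=0$ and $x_i=1$.

\subsection*{Step 2. The homeomorphism}

Choose $j_0\ge1$ so large that, with the constants of \eqref{eq:u1}--\eqref{eq:u3},
\[
  C\sum_{j\ge j_0}\delta_j\le\ep\quad\text{and}\quad1-C\sum_{j\ge j_0}\theta_j\ge\frac1{1+\ep}.
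\]
Define
\[
  H:=\id+\sum_{j\ge j_0}\nabla u_j:\R^m\to\R^m.
\]
The series converges uniformly in $(\tau,x)$. We have $|H-\id|\le\ep$, and $\tau\mapsto H_\tau$ is continuous for the uniform metric. By \eqref{eq:u2},
\begin{equation}\label{eq:mono}
  \langle H(x)-H(y),x-y\rangle\ge\frac{|x-y|^2}{1+\ep},\qquad x,y\in\R^m.
\end{equation}
So $H$ is the gradient of the strongly convex $C^1$ function $\frac12|x|^2+\sum_{j\ge j_0}u_j$. Hence it is bijective, and its inverse is $(1+\ep)$-Lipschitz.

The $i$-th component of $H$ is strictly increasing in $x_i$, by \eqref{eq:mono}, and it equals $x_i$ when $x_i\in\{0,1\}$. Therefore $H(x)\in Q$ if and only if $x\in Q$. It follows that
\[
  \vh:=H^{-1}|_Q
\]
is an $\ep$-reparameterization. Since $\sup|\vh_\tau-\vh_{\tau'}|\le2\sup|H_\tau-H_{\tau'}|$, these maps form a family.

\subsection*{Step 3. The gain in regularity}

For almost every pair $(x,y)\in Q^2$, inequality \eqref{eq:u3} holds almost everywhere on the segment from $y$ to $x$, by Fubini's theorem. We integrate it along the segment with $e=x-y$, use the Cauchy--Schwarz inequality, and sum over $j$. This gives
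\[
  \langle H(x)-H(y),x-y\rangle\ge\theta_j^{-1}T_j^{-2}\,|G_j(x)-G_j(y)|^2,\qquad j\ge j_0.
\]
By continuity, this holds for all $x,y\in Q$. By \eqref{eq:mono}, the left-hand side is at most $2|H(x)-H(y)|^2$. Thus
\[
  \Lip(G_j\circ\vh)\le2\,\theta_j^{1/2}T_j=2\,r_j^{\kappa/2-\beta},\qquad j\ge j_0.
\]
Since $F_J=F_{j_0-1}+\sum_{j=j_0}^JG_j$, we conclude that, for $J\ge j_0$,
\[
  \Lip(F_J\circ\vh)\le C+2\sum_{j=j_0}^Jr_j^{\kappa/2-\beta}\quad\text{and}\quad|F\circ\vh-F_J\circ\vh|\le Cr_J^\sigma.
\]
If $\kappa>2\beta$, the sum is bounded, and we let $J\to\infty$. If $\kappa<2\beta$, it is at most $Cr_J^{\kappa/2-\beta}$, by \eqref{eq:lac}. The finitely many indices $J<j_0$ affect only the constant, because $F$ is bounded. This proves (1).

\subsection*{Step 4. Models for $F\circ\vh$}

Fix an integer $n_0$ with $p^{n_0}\ge2(\sigma/p+\beta)$. For finitely many scales the zero map serves as a model, so let $J\ge j_0+n_0$. Let $z\in Q$ and $B_0:=Q\cap B(z,r_J)$.

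By Lemma~\ref{lem:cover}, $X$ has a finite open cover of multiplicity at most $m+1$ on whose members $\vh_\tau(z)$ varies by at most $r_J$. It suffices to treat each member $V_0$ separately. Since $\Lip(\vh_\tau)\le2$, there is a ball $B$ of radius $3r_J$ such that
\[
  \vh_\tau(B_0)\subseteq Q\cap B,\qquad\tau\in V_0.
\]

We approximate $H$ on $B$ by splitting the scales into three groups.

\emph{Fine scales.} By \eqref{eq:u1} and \eqref{eq:lac}, $\sum_{j>J}|\nabla u_j|\le C\delta_{J+1}$.

\emph{Coarse scales.} If $j\le J-n_0$, then $\rho_j\ge r_{j+n_0}^{1/2}\ge r_J^{1/2}$. By \eqref{eq:u1}, the derivative of order $\ell-1$ of $\sum_{j=j_0}^{J-n_0}\nabla u_j$ is bounded by $Cr_J^{(1-\ell)/2}$. Let $Y$ be the Taylor polynomial of degree $\ell-2$ of this sum at the center of $B$. On $B$, it approximates the sum with error at most
\[
  Cr_J^{(\ell-1)/2}\le Cr_J^{\sigma+p\beta}=C\rho_{J+1}\le C\delta_{J+1}.
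\]

\emph{Intermediate scales.} There are $n_0$ of them, and we keep them unchanged. Thus
\begin{equation}\label{eq:Hhat}
  \widehat H:=\id+Y+\sum_{j=J-n_0+1}^J\nabla u_j\quad\text{satisfies}\quad|H-\widehat H|\le C_{**}\,\delta_{J+1}\ \text{ on }B,
\end{equation}
for some constant $C_{**}$.

Consider the pair $(\widehat H_\tau,F_{J,\tau})$ on $Q\cap B$. It is a linear combination, with coefficients continuous in $\tau$, of a finite list of continuous semialgebraic maps of bounded complexity that do not depend on $\tau$. The list consists of the monomial maps of bounded degree, the maps $\chi_i\Phi_i$ with $i\in I_J$, and the gradients of the functions $(\chi_i\chi_{i'}u_\iota)\circ S$ of the intermediate scales, for the finitely many $S\in\mathcal W$ that contribute on $B$. By Lemma~\ref{lem:approx}(2), for each $\tau$ only boundedly many terms are nonzero on $B$.

Consequently, the pair has bounded complexity on $Q\cap B$, and Lemma~\ref{lem:cover} applies to it, for the supremum norm on $Q\cap B$. We obtain a finite open cover of $V_0$ of bounded multiplicity such that, for $\tau$ and $\tau_0$ in the same member $V$,
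\begin{equation}\label{eq:osc}
  |\widehat H_\tau-\widehat H_{\tau_0}|+|F_{J,\tau}-F_{J,\tau_0}|\le\delta_{J+1}\quad\text{on }Q\cap B.
\end{equation}

Fix $V$ and $\tau_0\in V$. For $y\in B_0$, the set
\[
  \{x\in Q\cap B:|\widehat H_{\tau_0}(x)-y|\le C_{**}\,\delta_{J+1}\}
\]
contains $\vh_{\tau_0}(y)$, by \eqref{eq:Hhat}. By (S2), these sets have a semialgebraic selection $\widehat\vh:B_0\to Q\cap B$ of bounded complexity. For $\tau\in V$, \eqref{eq:Hhat} and \eqref{eq:osc} give $|H_\tau(\widehat\vh(y))-y|\le C\delta_{J+1}$. Hence, by \eqref{eq:mono},
\[
  |\widehat\vh-\vh_\tau|\le C\delta_{J+1}\quad\text{on }B_0.
\]
Let $\Phi:=F_{J,\tau_0}\circ\widehat\vh$ on $B_0$, and $\Phi:=0$ elsewhere. This map has bounded complexity. By \eqref{eq:Fj} and \eqref{eq:osc},
\[
  |F_\tau\circ\vh_\tau-\Phi|\le C\big(r_J^\sigma+T_J\delta_{J+1}\big)\quad\text{on }B_0,\quad\text{for all }\tau\in V.
\]
Finally,
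\[
  T_J\delta_{J+1}=r_J^{-\beta}\,r_J^{\sigma+p\beta-p(A-1)\kappa}=r_J^{\sigma+(p-1)\beta-p(A-1)\kappa}.
\]
This proves (2) and completes the proof of Proposition~\ref{prop:step}. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The iteration}

In Step 4 above, the fine scales move points by $\delta_{J+1}$, an amount adapted to the Lipschitz constant $T_{J+1}$. This displacement is multiplied only by the smaller constant $T_J$. For small $\kappa$, the ratio of the two constants absorbs the loss in Proposition~\ref{prop:key}, and the order is preserved.

\begin{lemma}\label{lem:iterate}
Let $F$ be a family of type $(\sigma,\beta)$. Let $\beta_1>\max\{0,1-\sigma/p\}$ and $\ep>0$. There is a family $\vh$ of $\ep$-reparameterizations such that $F\circ\vh$ has type $(\sigma,\beta_1)$.
\end{lemma}

\begin{proof}
Set
\[
  \kappa:=\frac1A\min\Big\{\frac\sigma p+\beta_1-1,\ \Big(1-\frac1p\Big)\beta_1\Big\}>0.
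\]
If $\beta\ge\beta_1$, then \eqref{eq:kappa} holds, $\kappa<2\beta$, and $p(A-1)\kappa\le(p-1)\beta$. So Proposition~\ref{prop:step} turns a family of type $(\sigma,\beta)$ into one of type $(\sigma,\beta-\kappa/2)$. After at most $2\beta/\kappa$ applications, the second index is at most $\beta_1$. This bound is known in advance. So we can run each application with a parameter $\ep'$ so small that the composite of the resulting homeomorphisms is an $\ep$-reparameterization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}

The space $X$ in the theorem is compact. Consider the family
\[
  F_g(x):=\big(x,f(g(x))\big),\qquad g\in X,\ x\in Q,
\]
and set $\sigma:=\alpha s$. We first check that, for every $p>1$, it has type $(\sigma,\beta)$ for some $\beta$.

Fix $j$ and $z\in Q$. The Taylor polynomial of $g$ of degree $k$ at $z$ depends continuously on $g\in X$ and lies in a space of fixed finite dimension. By Lemma~\ref{lem:cover} and Taylor's theorem, $X$ has a finite open cover of bounded multiplicity, and each member $V$ has a polynomial map $Y$ of degree at most $k$, such that
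\[
  |g-Y|\le Cr_j^s\quad\text{on }Q\cap B(z,r_j),\quad\text{for all }g\in V.
\]
Let $\pi:\R^n\to K$ be a semialgebraic selection of nearest points. Since $g(Q)\subseteq K$, we have $|g-\pi\circ Y|\le2|g-Y|$. So $\Phi(x):=(x,f(\pi(Y(x))))$ is a model with error at most $Cr_j^{\alpha s}$, and $F$ has order $\sigma$.

The maps $F_g$ are uniformly H\"older with exponent $\alpha_0:=\alpha\min\{1,s\}$. Distinguishing the cases $t^{\alpha_0}\le r^\sigma$ and $t^{\alpha_0}>r^\sigma$, we find
\[
  t^{\alpha_0}\le r^\sigma+r^{-\sigma(1/\alpha_0-1)}\,t,\qquad t,r>0.
\]
Hence $F$ has type $(\sigma,\beta)$ with $\beta=\sigma(1/\alpha_0-1)$. Note that $F_g\circ\vh_g=(\vh_g,f\circ g\circ\vh_g)$ for any family $\vh$.

\subsubsection*{Proof of \textup{(1)}}
Here $\sigma>1$. Choose $p\in(1,\sigma)$ and set
\[
  \kappa:=\frac1A\Big(\frac\sigma p-1\Big),\qquad\beta_1:=\frac\kappa3.
\]
By Lemma~\ref{lem:iterate}, a first reparameterization yields a family of type $(\sigma,\beta_1)$. Apply Proposition~\ref{prop:step} to this family, with the above $\kappa$. Since $\kappa>2\beta_1$, the resulting family is uniformly Lipschitz. Its order satisfies
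\[
  \tilde\sigma\ge\sigma-p(A-1)\kappa=p(1+\kappa)>p.
\]
By Lemma~\ref{lem:sobolev}, it is continuous into $W^{1,q}$ for all finite $q$. Like every family, it is also continuous into $C^0$. If both reparameterizations are taken with a sufficiently small parameter, their composite is an $\ep$-reparameterization.

\subsubsection*{Proof of \textup{(2)}}
Here $\mu<\sigma\le1$. Choose $p>1$ close to $1$, and $\beta_1>1-\sigma/p$ close to $1-\sigma$, such that
\[
  \mu':=1-\frac{p\beta_1}{\sigma+\beta_1}>\mu.
\]
This is possible because $\mu'\to\sigma$ as $p\to1$ and $\beta_1\to1-\sigma$. By Lemma~\ref{lem:iterate}, there is a family $\vh$ of $\ep$-reparameterizations such that $F\circ\vh$ has type $(\sigma,\beta_1)$.

For small $t=|x-y|>0$, choose $j\ge1$ with $r_j^{\sigma+\beta_1}\le t<r_{j-1}^{\sigma+\beta_1}$. Then $r_j^\sigma\le r_j^{-\beta_1}t\le t^{\mu'}$. By \eqref{eq:type}, the maps $F_g\circ\vh_g$ are bounded in $C^{0,\mu'}$. They depend continuously on $g$ in $C^0$, hence in $C^{0,\mu}$, by interpolation. \qed

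\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:hoelder}}

For Theorem~\ref{thm:main}, let $k=d$. Let $K\subseteq\C^d$ be the closed unit polydisc, $f:=\Delta\circ\Lambda|_K$, and $\alpha:=1/d$. Then $\alpha s>1$ in Theorem~\ref{thm:main}, and $\alpha s=s/d\le1$ in Theorem~\ref{thm:hoelder}. For $a\in C^{k,\gamma}(Q,\C^d)$, set
\[
  M(a):=\max\Big\{1,\max_{1\le j\le d}\|a_j\|_{C^{k,\gamma}(Q)}^{1/j}\Big\},\qquad\widehat a:=\big(M(a)^{-j}a_j\big)_{j=1}^d.
\]
Both depend continuously on $a$, and $\widehat a$ lies in the space $X$ of Theorem~\ref{thm:sa}, for some $R=R(d)$. The roots of $P_a$ are those of $P_{\widehat a}$ multiplied by $M(a)$, so
\[
  \Delta\circ\Lambda_a=M(a)\,f\circ\widehat a.
\]
Let $\vh_a$ be the reparameterization that Theorem~\ref{thm:sa} assigns to $\widehat a$. Since $\Delta$ is bi-Lipschitz, both theorems follow. \qed

\section{Continuous roots and the area of the zero set}\label{sec:cor}

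We write $\Gamma_a:=\Lambda_a\circ\vh_a$ and $L_a:=\sqrt d\,\Lip(\Gamma_a)$.

\subsection{Proof of Corollary~\ref{cor:roots}}
Let $\tilde\lambda:=\lambda\circ\vh_a$ and $x\in Q$. For each $y\in Q$, the number $\tilde\lambda(y)$ is within distance $L_a|x-y|$ of some entry of $\Gamma_a(x)$. If $y$ is close to $x$, this entry must be $\tilde\lambda(x)$, by continuity. So $|\tilde\lambda(y)-\tilde\lambda(x)|\le L_a|x-y|$ for all $y$ in a neighborhood of $x$. As $x$ is arbitrary and $Q$ is convex, $\Lip(\tilde\lambda)\le L_a$. \qed

\subsection{Proof of Corollary~\ref{cor:area}}

By \cite[Lemma 1.1]{DS15}, the Lipschitz $d$-valued map $\Gamma_a$ has Lipschitz selections on the pieces of a countable measurable partition of $Q$. That is, $\Gamma_a=[\lambda_1,\dots,\lambda_d]$, where the restriction of each $\lambda_i$ to each piece is $L_a$-Lipschitz. We write $\nabla\lambda_i$ for the derivative of a Lipschitz extension from the piece. It is well-defined almost everywhere and bounded by $L_a$.

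On each piece, $\Psi_i:=(\vh_a,\lambda_i)$ is injective and Lipschitz. Every point $(x,z)\in Z_a$ lies in the image of exactly $\mult_a(x,z)$ of the maps $\Psi_i$. By the area formula,
\begin{equation}\label{eq:area}
  \int_{Z_a}\psi\,\mult_a\,d\cH^m=\int_Q\sum_{i=1}^d\psi(\Psi_i)\sqrt{\det\big(\nabla\Psi_i^{\,T}\nabla\Psi_i\big)}\,dx.
\end{equation}
By Theorem~\ref{thm:main}(1), the integrand on the right is bounded, uniformly for $a$ in a bounded set. This proves finiteness and boundedness.

Now let $a_n\to a$, and denote the objects associated with $a_n$ by an additional index $n$. It is enough to prove that every subsequence has a further subsequence along which \eqref{eq:area} converges. So, by Theorem~\ref{thm:main}(2), we may assume that
\[
  \nabla\vh_{a_n}\to\nabla\vh_a\quad\text{and}\quad\nabla(\Delta\circ\Gamma_{a_n})\to\nabla(\Delta\circ\Gamma_a)\qquad\text{almost everywhere.}
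\]

Let $\eta$ be one of the linear forms defining $\Delta$. Let $b_1\le\dots\le b_d$ be the ordered values of $\eta$ on $\Gamma_a$. Up to a constant factor, they are components of $\Delta\circ\Gamma_a$. Two Lipschitz functions have the same derivative almost everywhere on the set where they coincide. Hence, for almost every $x$ and all $i,l$,
\begin{equation}\label{eq:match}
  \eta(\lambda_i(x))=b_l(x)\quad\Longrightarrow\quad\eta\circ\nabla\lambda_i(x)=\nabla b_l(x).
\end{equation}
The same holds for each $a_n$.

Fix $x$ outside all these null sets. Renumber the roots at $x$ so that $\lambda_{n,i}(x)\to\lambda_i(x)$ for all $i$. Suppose that $\eta(\lambda_{n,i}(x))=b_{n,l}(x)$ for infinitely many $n$. Then $\eta(\lambda_i(x))=b_l(x)$, and \eqref{eq:match} gives, along these $n$,
\[
  \eta\circ\nabla\lambda_{n,i}(x)=\nabla b_{n,l}(x)\to\nabla b_l(x)=\eta\circ\nabla\lambda_i(x).
\]
For each $n$, one of the finitely many indices $l$ occurs. So $\eta\circ\nabla\lambda_{n,i}(x)\to\eta\circ\nabla\lambda_i(x)$. The forms $\eta$ span the real dual of $\C$, because $\Delta$ is injective. Thus $\nabla\lambda_{n,i}(x)\to\nabla\lambda_i(x)$.

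The integrand on the right of \eqref{eq:area} does not depend on the numbering of the roots, and we have shown that it converges almost everywhere. The dominated convergence theorem finishes the proof. \qed

\section{Optimality of the results}\label{sec:opt}

In both examples the polynomial is $Z^d-g(x_1)$, with $g$ real valued. Let $\vh=(\vh_1,\dots,\vh_m)$ be any homeomorphism of $Q$. The function
\[
  w:=|g\circ\vh_1|^{1/d}=\dd\big(\Lambda_a\circ\vh,[0,\dots,0]\big)
\]
is Lipschitz or $\mu$-H\"older whenever $\Lambda_a\circ\vh$ is. The first example is of the kind used in \cite{GG}.

\begin{example}\label{ex:s}
Let $s=k+\gamma<d$ and $s/d<\mu\le1$. Choose consecutive intervals $[t_n,t_n+l_n]\subseteq[0,1]$, $n\ge2$, of length $l_n=c/(n\log^2n)$, with $c>0$ small. Let $\psi\in C_c^\infty((0,1))$ satisfy $\psi(1/2)=1$, and set
\[
  g(t):=\sum_{n\ge2}l_n^s\,\psi\Big(\frac{t-t_n}{l_n}\Big).
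\]
Then $g\in C^{k,\gamma}([0,1])$. Join a point where $\vh_1=0$ to a point where $\vh_1=1$ by a segment in $Q$. Consider the subsegments between the first points at which $\vh_1$ takes the values $t_n$ and $t_n+l_n/2$. They are pairwise disjoint, and on the $n$-th of them $w$ changes by $l_n^{s/d}$. If $w$ were $\mu$-H\"older, we would get $\sum_nl_n^{s/(d\mu)}<\infty$. This is false, since $s/(d\mu)<1$. So no homeomorphism makes the roots $\mu$-H\"older.
\end{example}

\begin{example}\label{ex:C1}
Let $E\subseteq[0,1]$ be a Cantor set of positive measure. By adding sufficiently small bump functions, we find $g\in C^\infty([0,1])$ with a simple zero in each gap of $E$. Every point of $E$ is a limit of these zeros.

Suppose that $\vh$ is $C^1$ and that $\Lambda_a\circ\vh$ is Lipschitz. Since $|g\circ\vh_1|=w^d$, with $w$ Lipschitz and $d\ge2$, the derivative of $g\circ\vh_1$ vanishes at all its zeros. Hence $\nabla\vh_1(x)=0$ whenever $\vh_1(x)$ is a simple zero of $g$. As $\nabla\vh_1$ and $\vh^{-1}$ are continuous, $\nabla\vh_1=0$ on $\vh^{-1}(E\times[0,1]^{m-1})$. So the critical values of $\vh$ have positive measure, which contradicts Sard's theorem. Thus no $C^1$ homeomorphism makes the roots Lipschitz.
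\end{example}

\end{document}
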